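\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A curvature dichotomy for Heterotic solitons on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

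\begin{abstract}
We prove a dichotomy for all compact four-dimensional Heterotic solitons with slope parameter $\kappa>0$. Either the connection with skew torsion is flat, and the soliton is a flat manifold or a manifold of type $S^1\times S^3$, or the maximum of the curvature of this connection lies between $\varepsilon/\kappa$ and $\Lambda/\kappa$, where $\varepsilon$ and $\Lambda$ are universal positive constants. Nothing is assumed about the dilaton, the torsion, the symmetries or the size of the manifold. This classifies the compact solitons that are weakly curved in string units, and shows that all of them are locally supersymmetric. It follows that the moduli spaces of manifolds of type $S^1\times S^3$ are open and closed in the full moduli space, and that the non-trivial steady generalized Ricci solitons of Streets do not deform to Heterotic solitons. We also construct Heterotic solitons with non-parallel torsion and Riemannian holonomy $\mathrm{SO}(4)$ on the mapping torus of every hyperbolic element of $\mathrm{SL}(3,\mathbb{Z})$.
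\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the classification of the compact solutions of the \emph{Heterotic soliton system}, introduced by Moroianu, Murcia and Shahbazi in \cite{MMS1}. The system consists of the bosonic equations of Heterotic supergravity \cite{BR} with trivial gauge bundle on an oriented four-manifold $M$. Its unknowns are a Riemannian metric $g$, a closed 1-form $\varphi$ (the dilaton) and a 1-form $\alpha$, and it reads:
\begin{align}
&\Ric^g+\nabla\varphi+\tfrac12\,\alpha\otimes\alpha-\tfrac12|\alpha|^2g+\kappa\,\mR\circ\mR=0\,, \label{eq:E}\\
&\dd\alpha=\varphi\wedge\alpha\,, \label{eq:M}\\
&\delta\varphi+|\varphi|^2+\kappa|\mR|^2=|\alpha|^2\,, \label{eq:D}\\
&\delta\alpha=\kappa\,(|\mR^+|^2-|\mR^-|^2)\,. \label{eq:B}
\end{align}
Here $\mR$ is the curvature of the metric connection with skew torsion $-\ast\alpha$, $\mR^\pm$ are its self-dual and anti-self-dual parts, and $\kappa>0$ is the slope parameter of the string. The equations are the first terms of an expansion in $\kappa$, so they are expected to describe the string when $\kappa|\mR|$ is small.

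Two classes of compact solutions are studied in \cite{MMS1}. The solitons with $\alpha=\varphi$, called NS-NS pairs, are flat manifolds or manifolds of type $S^1\times S^3$ in the sense of Gauduchon \cite{Gau95}. They have $\mR=0$ and are locally supersymmetric. The non-flat solitons with $\varphi=0$ and $\alpha$ parallel are not supersymmetric, and in our normalization they satisfy $\kappa|\mR|\in\{1,\sqrt2,\sqrt3\}$. Later work has concentrated on dimension three. Strong solitons and Einstein solitons are treated in \cite{MMS2}, and a variant of the system with an auxiliary connection is treated in \cite{MPS1,MPS2}, for parallel torsion and for harmonic curvature respectively. Each of these classification results assumes some additional structure. Our main theorem assumes none, and shows that the pattern found in \cite{MMS1} is general.

\begin{theorem}\label{thm:main}
There are constants $0<\varepsilon<\Lambda<\infty$ with the following property. Every Heterotic soliton $(g,\varphi,\alpha)$ with $\kappa>0$ on a compact, connected and oriented four-manifold $M$ satisfies exactly one of the following conditions:
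\begin{enumerate}
\item $\mR=0$, the form $\alpha=\pm\varphi$ is parallel, and $(M,g)$ is either flat or covered by the product of a line and a round three-sphere.
\item $\varepsilon\le\kappa\,\max_M|\mR|\le\Lambda$.
\end{enumerate}
\end{theorem}

\noindent
The two inequalities are proved in Theorems \ref{thm:gap} and \ref{thm:upper}. The first one solves the classification problem for weakly curved solitons: up to orientation, they are the NS-NS pairs. The second one is an a priori estimate for the remaining ones, which therefore all have curvature at the string scale. Consequences for moduli spaces, for Betti numbers and for three-dimensional solitons are given in Section \ref{sec:consequences}.

The first inequality is false for the limiting system $\kappa=0$, in the sense that this system has compact solutions with $\mR\neq0$. Its solutions are steady generalized Ricci solitons \cite{GFS}. They include all Ricci-flat four-manifolds, and the product of a circle with any compact three-dimensional steady soliton. Streets \cite{Str} constructed non-trivial three-dimensional examples, and the available uniqueness results assume symmetry, see for instance \cite{WC}. Theorem \ref{thm:main} thus cannot be obtained by perturbing a classification at $\kappa=0$. We use instead that the system is overdetermined for $\kappa>0$, as observed in \cite{MMS2}. The main new ingredient is a vector field on solitons with a parallel direction, whose weighted divergence vanishes identically for $\kappa=0$ and has a negative definite first variation in $\kappa$ (Proposition \ref{prop:product}). Its use is in the spirit of Robinson's divergence identities for static metrics \cite{Rob}. A Bochner argument produces the parallel direction when the torsion is small, and a blow-up argument handles large torsion.

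The solitons of \cite{MMS1} all carry a parallel 1-form, at least locally. Our second result shows that this is not a general feature of the system.

\begin{theorem}\label{thm:intro2}
Let $\Psi\in\mathrm{SL}(3,\mathbb{Z})$ have no eigenvalue on the unit circle. For every $\kappa>0$, the mapping torus of $\Psi\colon T^3\to T^3$ carries a Heterotic soliton with $\varphi=0$, non-parallel torsion and Riemannian holonomy $\mathrm{SO}(4)$.
\end{theorem}

\noindent
See Theorem \ref{thm:examples} for the explicit solutions. As far as we know, these are the first compact four-dimensional Heterotic solitons that are not local Riemannian products.

We do not classify the solitons in case (2), and our value of $\varepsilon$ is not explicit. The examples of \cite{MMS1} show that $\varepsilon\le1$ and $\Lambda\ge\sqrt3$.

\section{The Heterotic soliton system}

\subsection{Preliminaries}

Throughout, $M$ is compact, connected and oriented, and $\kappa>0$. We identify vectors and 1-forms, and we sum over repeated indices in an orthonormal frame $(e_a)$. The letter $C$ denotes a universal constant which may change from line to line, and $O(\cdot)$ refers to such a constant.

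Let $\nabla$ be the Levi-Civita connection, let $H=\ast\alpha$, and set $\nabla^\pm_XY=\nabla_XY\pm\frac12H(X,Y)$. We denote the curvatures of $\nabla$, $\nabla^-$ and $\nabla^+$ by $\mR^g$, $\mR$ and $\widehat\mR$, with the convention $\mR_{abcd}=g(\mR_{e_a,e_b}e_c,e_d)$. We put:
\[
|\mR|^2=\tfrac14\mR_{abcd}\mR_{abcd}\,,\qquad W_{ab}=(\mR\circ\mR)_{ab}=\tfrac12\mR_{acde}\mR_{bcde}\,,\qquad q=|\mR^+|^2-|\mR^-|^2\,.
\]
Thus $\tr W=2|\mR|^2$, $0\le W\le|\mR|^2g$ and $\la\mR\wedge\mR\ra=q\,\nu_g$, where $\nu_g$ is the volume form. These are the norms of \cite{MMS2}, so our $\kappa$ is twice that of \cite{MMS1}.

\begin{definition}
A \emph{Heterotic soliton} is a solution $(g,\varphi,\alpha)$ of \eqref{eq:E}--\eqref{eq:B} with $\dd\varphi=0$. It is of \emph{NS-NS type} if $\alpha=\varphi$ or $\alpha=-\varphi$.
\end{definition}

\noindent
The rescaling $(g,\kappa)\mapsto(c^2g,c^2\kappa)$ preserves the system, as well as $\kappa|\mR|$ and $\kappa|\alpha|^2$. We recall the standard formulas:
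\begin{align}
\mR_{abcd}&=\mR^g_{abcd}-\tfrac12(\nabla_aH_{bcd}-\nabla_bH_{acd})+\tfrac14\,g([H_{e_a},H_{e_b}]e_c,e_d)\,,\label{eq:curv}\\
\widehat\mR_{abcd}&=\mR_{cdab}+\tfrac12(\dd H)_{abcd}\,.\label{eq:pair}
\end{align}
In dimension four, the last term of \eqref{eq:curv} is minus the algebraic curvature tensor of constant curvature $\frac14|\alpha|^2$ on $\alpha^\perp$. Equation \eqref{eq:M} is equivalent to $\delta H+\varphi\lrcorner H=0$, and \eqref{eq:B} to $\dd H=-\kappa\la\mR\wedge\mR\ra$. If $\Ric^\pm$ is the Ricci tensor of $\nabla^\pm$, then \eqref{eq:E} and \eqref{eq:M} give:
\begin{equation}\label{eq:Ricpm}
\Ric^\pm+\nabla^\pm\varphi=-\kappa W\,.
\end{equation}

\begin{lemma}\label{lem:pointwise}
Every Heterotic soliton satisfies:
\[
\nabla\alpha=O(|\mR|)\,,\qquad\nabla\varphi=-\kappa W+O(|\mR|)\,,\qquad|\alpha|^2-|\varphi|^2=3\kappa|\mR|^2+O(|\mR|)\,.
\]
Moreover $|\mR^g|\le C(|\mR|+|\alpha|^2)$, and the sectional curvature of $g$ is at least $-C|\mR|$.
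\end{lemma}

\begin{proof}
Contract \eqref{eq:curv} with the volume form. The algebraic curvature tensors drop out, and we obtain $\mR_{abcd}(\nu_g)_{bcde}=2\nabla_a\alpha_e+(\dv\alpha)\delta_{ae}$. This gives the first estimate and, by \eqref{eq:curv}, the statements on $\mR^g$. The second estimate is the symmetric part of \eqref{eq:Ricpm}. The third follows by adding its trace to \eqref{eq:D}.
\end{proof}

\begin{lemma}\label{lem:flat}
A Heterotic soliton is of NS-NS type if and only if $\mR=0$. In that case $\alpha$ is parallel, and $(M,g)$ is flat or covered by $\mathbb{R}\times S^3$, with $S^3$ of sectional curvature $\frac14|\alpha|^2$.
\end{lemma}

\begin{proof}
If $\alpha=\pm\varphi$, the integral of \eqref{eq:D} gives $\mR=0$. If $\mR=0$, then $\alpha$ and $\varphi$ are parallel and have equal length by Lemma \ref{lem:pointwise}. They are proportional by \eqref{eq:M}, and \eqref{eq:curv} determines $\mR^g$. Compare with \cite[Section 3.2]{MMS1}.
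\end{proof}

\subsection{Divergence identities}

We write $\nabla\mR$ for the derivative that uses $\nabla$ on the first pair of indices and $\nabla^-$ on the second, so that the cyclic sum of $\nabla_a\mR_{bc}$ vanishes. We write $D$ for the derivative that uses $\nabla^+$ on the first pair and $\nabla^-$ on the second, and we define:
\[
Y_{dbc}:=(D_a-\varphi_a)\mR_{adbc}\,.
\]
The first identity below is the exact form of a lemma of Bergshoeff and de Roo \cite{BR}. The other two express the consistency condition that underlies the strong solitons of \cite{MMS2}.

\begin{lemma}\label{lem:div}
Every Heterotic soliton satisfies:
\begin{align}
&Y_{dbc}=\kappa\,(\nabla^+_bW_{cd}-\nabla^+_cW_{bd}+H_{bcl}W_{ld})+\tfrac{\kappa}{2}\,(D_a-\varphi_a)\la\mR\wedge\mR\ra_{adbc}\,,\label{eq:Y}\\
&\dv W-W(\varphi)-\tfrac12\,\dd|\mR|^2=\tfrac12\,q\,\alpha\,,\label{eq:divW}\\
&v_e\,\mR_{edbc}\,Y_{dbc}=0\quad\text{for every }v\perp\alpha\,.\label{eq:RY}
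\end{align}
\end{lemma}

\begin{proof}
The second Bianchi identity of $\nabla^+$ states that the cyclic sum over $a,b,c$ of $\nabla^+_a\widehat\mR_{bcde}+H_{abl}\widehat\mR_{lcde}$ vanishes. Contracting $a$ with $e$ gives:
\[
\nabla^+_a\widehat\mR_{bcda}+H_{abl}\widehat\mR_{lcda}+H_{acl}\widehat\mR_{blda}=\nabla^+_b\Ric^+_{cd}-\nabla^+_c\Ric^+_{bd}+H_{bcl}\Ric^+_{ld}\,.
\]
The left-hand side is the divergence of $\widehat\mR$ computed with $\nabla^-$ on $b,c$ and $\nabla^+$ on $d,a$. The right-hand side is the exterior covariant derivative $\dd^{\nabla^+}\Ric^+$. By \eqref{eq:Ricpm} it equals $-\widehat\mR_{bcad}\varphi_a-\kappa(\dd^{\nabla^+}W)_{bcd}$. Now \eqref{eq:pair} gives \eqref{eq:Y}.

Next, set:
\begin{equation}\label{eq:P}
P:=\Ric^g+\nabla\varphi=\tfrac12(|\alpha|^2g-\alpha\otimes\alpha)-\kappa W\,.
\end{equation}
The contracted Bianchi identity and \eqref{eq:D} give:
\[
\dv P-P(\varphi)=\tfrac12\,\dd(\tr P+\dv\varphi-|\varphi|^2)=\tfrac14\,\dd|\alpha|^2-\tfrac\kappa2\,\dd|\mR|^2\,.
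\]
By \eqref{eq:M} we have $\nabla_\alpha\alpha=\frac12\dd|\alpha|^2+\la\alpha,\varphi\ra\alpha-|\alpha|^2\varphi$. Hence the term $\frac12(|\alpha|^2g-\alpha\otimes\alpha)$ contributes $\frac14\dd|\alpha|^2+\frac12(\delta\alpha)\alpha$ to the left-hand side, and \eqref{eq:divW} follows from \eqref{eq:B}.

Finally, by the Bianchi identity for $\mR$, the left-hand side of \eqref{eq:divW} evaluated on $e_e$ equals:
\[
\tfrac12\mR_{edbc}(\nabla_a-\varphi_a)\mR_{adbc}=\tfrac12\mR_{edbc}Y_{dbc}+\tfrac14H_{adl}\mR_{edbc}\mR_{albc}\,.
\]
The last term is a constant multiple of $H_{adl}\la\mR\wedge\mR\ra_{eadl}$, hence of $q\,\alpha_e$. This proves \eqref{eq:RY}.
\end{proof}

\subsection{The first Betti number}

\begin{proposition}\label{prop:b1}
If $M$ carries a Heterotic soliton, then $b_1(M)>0$.
\end{proposition}

\begin{proof}
Suppose that $b_1(M)=0$. Then $\varphi=\dd f$, and \eqref{eq:M} gives $\alpha=e^f\dd u$ for a function $u$. The functions $w_\pm=u\pm e^{-f}$ satisfy $e^f\dd w_\pm=\alpha\mp\varphi$. By \eqref{eq:D} and \eqref{eq:B}:
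\[
\delta(e^f\dd w_\pm)\pm\la\alpha\pm\varphi,e^f\dd w_\pm\ra=\pm2\kappa|\mR^\pm|^2\,.
\]
By the strong maximum principle both functions are constant, so $\alpha=\varphi=0$. Then $g$ is flat by Lemma \ref{lem:flat}. This contradicts $\chi(M)=2+b_2(M)>0$.
\end{proof}

\section{Weakly curved Heterotic solitons}

In this section we prove the following theorem.

\begin{theorem}\label{thm:gap}
There is a constant $\varepsilon>0$ such that every compact Heterotic soliton with $\kappa\max|\mR|<\varepsilon$ has $\mR=0$.
\end{theorem}

\subsection{Solitons with a parallel direction}

\begin{definition}
A Heterotic soliton is \emph{split} if there are a parallel unit 1-form $e_0$, a function $f$ and a constant $\mu$ such that:
\[
\alpha\wedge e_0=0\,,\qquad e_0\lrcorner\mR=0\,,\qquad\varphi=\dd f+\mu\,e_0\,,\qquad e_0(f)=0\,.
\]
\end{definition}

\noindent
We will need an elementary inequality.

\begin{lemma}\label{lem:algebra}
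Let $S\neq0$ be a real symmetric $3\times3$ matrix. Put $\tau=\tr S$, $p_k=\tr S^k$ and:
\[
\Pi=2p_4-\tau p_3+\tau^2p_2\,,\qquad L=\tfrac32|\tau|\,p_4^{1/4}+\tfrac{33}{16}\,p_2\,.
\]
Then $L^2<12\,\Pi$.
\end{lemma}

\begin{proof}
We may assume $p_2=1$. Then $\gamma:=\sqrt{p_4}$ lies in $[1/\sqrt3,1]$, and $|p_3|\le\gamma$ by the Cauchy--Schwarz inequality. Thus $\Pi\ge2\gamma^2-\gamma|\tau|+\tau^2$. Since $\sqrt\gamma\ge\frac34$ and $\gamma^2\ge\frac13$:
\[
L^2=\tfrac94\gamma\tau^2+\tfrac{99}{16}\sqrt\gamma\,|\tau|+\tfrac{1089}{256}\le\tfrac94\tau^2+\tfrac{33}4\gamma|\tau|+13\gamma^2\,.
\]
Hence $12\,\Pi-L^2\ge\frac{39}4\tau^2-\frac{81}4\gamma|\tau|+11\gamma^2$. This is positive because $81^2<16\cdot39\cdot11$.
\end{proof}

\begin{proposition}\label{prop:product}
There is a constant $\varepsilon_0>0$ such that every compact split Heterotic soliton with $\kappa|\mR|\le\varepsilon_0$ has $\mR=0$.
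\end{proposition}

\begin{proof}
\textbf{Step 1: the reduced equations.} Write $\alpha=h\,e_0$. Since $e_0\lrcorner\mR=0$, we have $q=0$, so $e_0(h)=0$ by \eqref{eq:B}. Then \eqref{eq:M} gives $\dd h=h\,\dd f$. Orient $\cH=e_0^\perp$ so that $H$ is $h$ times its volume form, and let $\times$ be the cross product of $\cH$. All tensors below are tensors on $\cH$, and scalars stand for multiples of the identity.

Let $G=\Ric^g-\frac12\tr\Ric^g$, so that $\mR^g_{X,Z}=G(X\times Z)\times$. Set:
\[
N=-\nabla f\,,\quad n=|N|^2\,,\quad E=\nabla N\,,\quad S=G+\tfrac14h^2\,,\quad v=-\tfrac12hN\,,\quad A=S+v\times\,.
\]
Formula \eqref{eq:curv} becomes $\mR_{X,Z}=A(X\times Z)\times$. We use the notation $\tau$, $p_k$ of Lemma \ref{lem:algebra} for $S$, and we put:
\[
B=A^{T}A\,,\qquad V=|v|^2=\tfrac14h^2n\,,\qquad m=\tr B=p_2+2V\,.
\]
Then $|\mR|^2=|A|^2=m$ and $W=m-B$. Equations \eqref{eq:E} and \eqref{eq:D} take the form:
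\begin{equation}\label{eq:reduced}
E=S-\tau+\kappa W\,,\qquad t:=\tfrac12(n+\mu^2-h^2)=\tau-\tfrac32\kappa m\,.
\end{equation}
In particular $n\le h^2+2\tau$. Multiplying by $n$ and using $h^2n\le2m$, we find:
\begin{equation}\label{eq:nbound}
n\le C|A|\,.
\end{equation}
We also record that $\nabla h=-hN$, $\nabla n=2EN$ and $\nabla t=EN+h^2N$.

\smallskip
\textbf{Step 2: four divergences.} Let $\dv_fX=\dv X+\la N,X\ra$. Its integral against $e^{-f}\nu_g$ is zero. Let $T=\frac12m-B$, let $\cof E=E^2-(\tr E)E+\frac12((\tr E)^2-|E|^2)$, and define:
\begin{align*}
X_1&=(1-\kappa t)\,TN\,, & X_2&=(\cof E)N\,,\\
X_3&=-(\tfrac12t^2+\tfrac14h^2n)N\,, & X_4&=\tfrac1{16}h^2n\,(n-3t)N\,.
\end{align*}
Identity \eqref{eq:divW} says that $\dv T=-WN$, and \eqref{eq:reduced} gives $\la T,E\ra=\kappa|B|^2-\la B,S\ra$. The Ricci identity for $N$ gives:
\begin{align*}
\la\dv\cof E,N\ra&=\la EN,\Ric^gN\ra-(\tr E)\Ric^g(N,N)+E_{ab}\mR^g(e_a,N,N,e_b)\\
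&=n\la G,E\ra-\la GN,EN\ra\,.
\end{align*}
Writing $E_{NN}=\la EN,N\ra$, we obtain the exact formulas:
\begin{align*}
\dv_fX_1&=(1-\kappa t)\big(\kappa|B|^2-\la B,S\ra-\tfrac12mn\big)-\kappa\la TN,EN+h^2N\ra\,,\\
\dv_fX_2&=3\det E+\la(\cof E)N,N\ra+n\la G,E\ra-\la GN,EN\ra\,,\\
\dv_fX_3&=-\tfrac12t^2(\tr E+n)-t\,(E_{NN}+h^2n)-\tfrac14h^2(n\tr E-n^2+2E_{NN})\,,\\
\dv_fX_4&=\tfrac1{16}h^2\big[(n-3t)(n\tr E-n^2+2E_{NN})-nE_{NN}-3h^2n^2\big]\,.
\end{align*}

\smallskip
\textbf{Step 3: expansion in $\kappa$.} After substituting \eqref{eq:reduced}, these expressions are polynomials in $\kappa$ whose coefficients depend on $S$, $N$ and $h$. Write $y=\la SN,N\ra$, $z=|SN|^2$, and $x=y/n$ (with $x=0$ where $N=0$). From $B=S^2+[S,v\times]+V-v\otimes v$ we get $\la BN,N\ra=z$ and:
\begin{equation}\label{eq:Bids}
\begin{split}
\la B,S\ra&=p_3+V(\tau-x)\,,\qquad\la B,S^2\ra=p_4+Vp_2-|Sv|^2\,,\\
|B|^2&=p_4+2V^2+V(6p_2-2\tau^2+4\tau x)-8|Sv|^2\,.
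\end{split}
\end{equation}
Moreover $3\det(S-\tau)=p_3-\tau^3$ and:
\[
\cof E=S^2+\tfrac12(\tau^2-p_2)+\kappa\,(SW+WS-2mS-\la S,W\ra)+\kappa^2\cof W\,.
\]
The coefficients of $\kappa^0$ in $\dv_fX_1$, $\dv_fX_2$ and $\dv_fX_3$ are, respectively:
\begin{align*}
&-p_3-\tfrac12np_2-\tfrac14h^2(\tau n-y)-\tfrac14h^2n^2\,,\\
&p_3-\tau^3+\tfrac12n(p_2-\tau^2)+\tau y+\tfrac14h^2(\tau n+y)\,,\\
&\tau^3+\tfrac12n\tau^2-\tau y-\tfrac12h^2y+\tfrac14h^2n^2\,.
\end{align*}
Their sum is zero. The coefficients of $\kappa^1$ are, respectively:
\begin{align*}
&|B|^2+\tau\la B,S\ra+\tau(mn-z)-\tfrac12my+\la BN,SN\ra+h^2(z-\tfrac12mn)\,,\\
&-3\la B,S^2\ra+3\tau^2m-my-\la BN,SN\ra-\tfrac14h^2(z+mn)\,,\\
&-4\tau^2m-\tau(mn-z)+\tfrac32my+\tfrac12h^2(z+mn)\,.
\end{align*}
Since $h^2z=4|Sv|^2$, their sum is, by \eqref{eq:Bids}:
\[
|B|^2-3\la B,S^2\ra+\tau\la B,S\ra-\tau^2m-Vm+5|Sv|^2=-\Pi+V(2p_2-3\tau^2+3\tau x)\,.
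\]
The coefficient of $\kappa^0$ in $\dv_fX_4$ is:
\[
\tfrac1{16}h^2(ny-n^3-6\tau y+12\tau^2n-3h^2n^2)=V\big(\tfrac14(nx-n^2)-\tfrac32\tau x+3\tau^2\big)-3V^2\,.
\]

Now let $X=X_1+X_2+X_3+\kappa X_4$, and assume $\kappa|A|\le1$. For $j\ge2$, the coefficient of $\kappa^j$ in $\dv_f(X_1+X_2+X_3)$ is $O(|A|^{j+3}+n|A|^{j+2})$, because the explicit factors of $h$ in Step 2 occur only in terms of degree at most one in $\kappa$. The same bound holds for $\dv_f(\kappa X_4)$, since $h^2n\le2|A|^2$. By \eqref{eq:nbound}, all these terms together are $O(\kappa^2|A|^5)$. Using $nx-n^2\le\frac14x^2\le\frac14p_2$ and $|x|\le p_4^{1/4}$, we conclude that:
\[
\dv_fX\le\kappa\,(-\Pi+LV-3V^2)+C\kappa^2|A|^5\,.
\]

\smallskip
\textbf{Step 4: conclusion.} The function $-\Pi+LV-3V^2$ is continuous and homogeneous of degree four in $(S,v)$. By Lemma \ref{lem:algebra} it is negative away from the origin, so it is at most $-c|A|^4$ for a universal $c>0$. If $\varepsilon_0$ is small, then $\dv_fX\le-\frac c2\kappa|A|^4$. Integrating against $e^{-f}\nu_g$ gives $A=0$.
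\end{proof}

\subsection{Small torsion}

For $\kappa=0$ the tensor $P$ of \eqref{eq:P} is non-negative, and the weighted Bochner formula of Lichnerowicz \cite{Lich} produces parallel forms. The term $-\kappa W$ has the wrong sign for this argument. We show that it can be absorbed.

\begin{proposition}\label{prop:split}
There is a constant $\varepsilon_1>0$ such that every compact Heterotic soliton with $\kappa(|\mR|+|\alpha|^2)\le\varepsilon_1$ is split.
\end{proposition}

\begin{proof}
Rescale so that $\kappa=\varepsilon_1\le1$. Then $|\mR|+|\alpha|^2\le1$, and by Lemma \ref{lem:pointwise} the tensors $\varphi$, $\nabla\varphi$, $\nabla\alpha$ and $\mR^g$ are bounded by $C$.

\smallskip
\textbf{Step 1: the Bochner formula.} There are a function $f$, a closed 1-form $\theta\not\equiv0$ and $k\in\{0,1\}$ such that:
\[
\varphi=\dd f+k\theta\,,\qquad\dv(e^{-f}\theta)=0\,.
\]
Indeed, if $\varphi=\dd f$ is exact, we take $k=0$ and a weighted harmonic form $\theta$, which exists by Proposition \ref{prop:b1}. Otherwise we take $k=1$ and a positive solution $\rho=e^{-f}$ of $\dv(\dd\rho+\rho\varphi)=0$, which exists on every compact manifold \cite{Gau77}. Set:
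\[
\sigma=\nabla\theta\,,\qquad\xi=\theta\wedge\alpha\,,\qquad\psi=\theta\lrcorner\mR\,.
\]
Differentiating $\tr\sigma=\theta(f)$ gives:
\begin{equation}\label{eq:divsigma}
\dv\sigma-\sigma(\dd f)=P\theta-k\,\sigma\theta\,.
\end{equation}
Pairing with $\theta$, and writing $\Delta=\dv\nabla$, we obtain:
\begin{equation}\label{eq:bochner}
\tfrac12(\Delta-\nabla_{\dd f}+k\nabla_\theta)|\theta|^2=|\sigma|^2+\tfrac12|\xi|^2-\kappa|\psi|^2\,.
\end{equation}
If $k=1$, then at a maximum of $|\theta|$ we get $|\sigma|\le|\theta|$, while $\tr\sigma=\la\varphi,\theta\ra-|\theta|^2$. Thus in both cases $k|\theta|\le C$ and $|\dd f|\le C$.

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the $L^2$ product and norm of the measure $e^{-f}\nu_g$. Put:
\[
\cN=\|\sigma\|+\|\xi\|\,,\qquad\cN_1=\cN+\|\nabla\sigma\|\,.
\]
The integral of \eqref{eq:bochner} is:
\begin{equation}\label{eq:bochnerint}
\|\sigma\|^2+\tfrac12\|\xi\|^2=\kappa\|\psi\|^2\,.
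\end{equation}
In particular $\kappa\|\psi\|\le\cN$. Both $W\theta$ and $|q||\theta|=|\theta\lrcorner\la\mR\wedge\mR\ra|$ are $O(|\psi|)$. Therefore:
\begin{equation}\label{eq:small}
\|P\theta\|+\|(\delta\alpha)\theta\|+\|\dv\sigma\|\le C\cN\,.
\end{equation}
It suffices to prove that $\|\psi\|\le C\cN$. Indeed, for small $\varepsilon_1$, \eqref{eq:bochnerint} then forces $\sigma$, $\xi$ and $\psi$ to vanish, and the soliton is split with $e_0=\theta/|\theta|$.

We will use the following consequence of the Weitzenb\"ock formula, applied to $e^{-f/2}\Omega$. If $\Omega$ is a form with values in a Euclidean bundle whose connection has curvature $O(1)$, then:
\begin{equation}\label{eq:gaffney}
\|\nabla\Omega\|\le C(\|\dd^\nabla\Omega\|+\|\delta^\nabla\Omega\|+\|\Omega\|)\,.
\end{equation}

\smallskip
\textbf{Step 2: $\|\psi\|\le C\cN_1$.} Let $\beta=\mathcal{L}_\theta\alpha=\nabla_\theta\alpha+\sigma\alpha$. Since $-\delta\xi=(\tr\sigma)\alpha+\nabla_\theta\alpha+(\delta\alpha)\theta-\sigma\alpha$, estimate \eqref{eq:small} gives $\|\beta+\delta\xi\|\le C\cN$. By \eqref{eq:M}:
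\[
\dd\beta=\varphi\wedge\beta+\dd(\varphi(\theta))\wedge\alpha\,,\qquad\varphi(\theta)=\tr\sigma+k|\theta|^2\,,
\]
so $\|\dd\beta\|\le C(\|\beta\|+\cN_1)$. Integrating by parts:
\[
\|\beta\|^2\le|(\beta,\delta\xi)|+C\cN\|\beta\|\le C\cN(\|\beta\|+\cN_1)\,.
\]
Hence $\|\beta\|\le C\cN_1$. As $\dd\xi=\varphi\wedge\xi$, inequality \eqref{eq:gaffney} gives $\|\nabla\xi\|\le C\cN_1$. Now contract \eqref{eq:curv} with $\theta$, and use $\theta\lrcorner H=-\ast\xi$ and $\theta_a\mR^g_{abcd}=\nabla_c\sigma_{db}-\nabla_d\sigma_{cb}$. This gives:
\[
|\psi|\le C(|\nabla\sigma|+|\beta|+|\nabla\xi|+|\sigma|+|\xi|)\,,
\]
and the claim follows.

\smallskip
\textbf{Step 3: $|(\sigma,\nabla_\theta P)|\le C\cN\cN_1$.} By \eqref{eq:Y} we have $|\delta^\nabla\mR|\le C+C\kappa|\nabla\mR|$, and $\dd^\nabla\mR=0$. Apply \eqref{eq:gaffney} to the bundle-valued 2-form $\sigma\otimes\mR$. For small $\varepsilon_1$ we can absorb the term containing $\kappa$, and we get:
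\[
\big\||\sigma|\,|\nabla\mR|\big\|\le C\cN_1\,.
\]
The Bianchi identity gives $\nabla_\theta\mR=\dd^\nabla\psi+O(|\sigma|)$. Insert this in $\la\sigma,\nabla_\theta W\ra=\sigma_{ab}\mR_{bcde}\nabla_\theta\mR_{acde}$ and integrate by parts:
\[
\kappa\,|(\sigma,\nabla_\theta W)|\le C\cN^2+C\kappa\|\psi\|\,\cN_1\le C\cN\cN_1\,.
\]
The remaining part of $\nabla_\theta P$ is $O(|\beta|+|\sigma|)$, so the claim follows from Step 2.

\smallskip
\textbf{Step 4: $\cN_1\le C\cN$.} Let $\Omega_{abc}=\nabla_a\sigma_{bc}-\nabla_b\sigma_{ac}=\mR^g_{ablc}\theta_l$. The contracted Bianchi identity reads $(\nabla_a-\varphi_a)\mR^g_{ablc}=\nabla_cP_{lb}-\nabla_lP_{cb}$. Therefore:
\[
(\nabla_a-\partial_af)\Omega_{abc}=\nabla_c(P\theta)_b-\nabla_\theta P_{bc}+k\theta_a\Omega_{abc}+O(|\sigma|)\,.
\]
Pair this with $\sigma_{bc}$ and integrate by parts on the left and in the first term on the right. By \eqref{eq:small} and Step 3 we obtain $\|\Omega\|^2\le C\cN\cN_1$. Then \eqref{eq:gaffney} for $\sigma$, together with \eqref{eq:small}, gives $\cN_1^2\le C\cN\cN_1$. With Step 2 this proves $\|\psi\|\le C\cN$.
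\end{proof}

\subsection{Large torsion}

If $\kappa|\mR|$ is small and $\kappa|\alpha|^2$ is not, the soliton is locally close to $\mathbb{R}\times S^3$. In this case the constraint \eqref{eq:RY} can be used pointwise.

\begin{proposition}\label{prop:large}
There is a constant $\varepsilon_2>0$ such that every compact Heterotic soliton with $\kappa|\mR|\le\varepsilon_2$ and $\kappa\max|\alpha|^2\ge\frac12\varepsilon_1$ has $\mR=0$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of solitons, scaled so that $\max|\alpha_j|=|\alpha_j(x_j)|=1$, such that $\kappa_j\ge\frac12\varepsilon_1$, $r_j:=\max|\mR_j|>0$ and $\kappa_jr_j\to0$. In particular $r_j\to0$.

\smallskip
\textbf{Step 1: a limit.} Let $y_j$ maximize $|\mR_j|\,e^{-\sqrt{r_j}\,d(x_j,\cdot)}$, and let $\rho_j=|\mR_j(y_j)|>0$. Then $|\mR_j|\le\rho_je^{\sqrt{r_j}\,d(y_j,\cdot)}$ everywhere, and $|\mR_j|\le\rho_je^{-\sqrt{r_j}\,d(y_j,\cdot)}$ along a minimizing geodesic from $x_j$ to $y_j$. Integrating $|\nabla\alpha_j|\le C|\mR_j|$ along this geodesic gives $|\alpha_j(y_j)|\ge1-C\sqrt{r_j}$.

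By Lemma \ref{lem:pointwise} the curvature of $g_j$ is uniformly bounded. Lift the solitons to a ball of fixed radius by the exponential map at $y_j$, where the lifted metrics have a uniform lower bound on the injectivity radius at the centre. In harmonic coordinates on a smaller fixed ball $U$, a subsequence of the metrics converges in $C^{1,1/2}$ \cite{JK}. By Lemma \ref{lem:pointwise} and \eqref{eq:M}, we may assume that $\alpha_j$ and $\varphi_j$ converge in $C^1$ to parallel unit forms $\alpha$ and $\varphi=\pm\alpha$. By \eqref{eq:curv} and elliptic regularity, the limit is an open subset of $\mathbb{R}\times S^3$, on which $\nabla^+$ and $\nabla^-$ are flat.

The tensors $F_j=\mR_j/\rho_j$ satisfy $|F_j|\le1+o(1)$ on $U$, and $|F_j|=1$ at the centre. They satisfy $\dd^\nabla F_j=0$, and by \eqref{eq:Y}:
\[
|Y_j|/\rho_j\le C\kappa_j\rho_j\,(1+|\nabla F_j|)\,,\qquad\kappa_j\rho_j\to0\,.
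\]
Hence $|\delta^\nabla F_j|\le C+o(1)|\nabla F_j|$. Apply the $L^8$ estimate for the elliptic operator $\dd^\nabla+\delta^\nabla$ to $\chi F_j$, with $\chi$ a cut-off function, and absorb the last term. This bounds $F_j$ in $W^{1,8}_{\mathrm{loc}}$. After shrinking $U$ and passing to a subsequence, $F_j$ converges uniformly and weakly in $W^{1,8}$ to a tensor $F$ such that:
\[
\dd^\nabla F=0\,,\qquad(D_a-\varphi_a)F_{adbc}=0\,,\qquad|F|\le1\,,
\]
with $|F|=1$ at the centre. The tensor $F$ is smooth by ellipticity.

\smallskip
\textbf{Step 2: $F$ is parallel.} Use a $\nabla^+$-parallel orthonormal frame $(e_a)$ for the first pair of indices of $F$, and a $\nabla^-$-parallel one $(e'_a)$ for the second, with $e_0=e_0'=\alpha$. Then $[e_a,e_b]=-H_{abl}e_l$ with constant coefficients. Suppressing the second pair of indices, we have $(e_a-\varphi_a)F_{ab}=0$ and:
\begin{equation}\label{eq:closed}
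e_aF_{bc}+e_bF_{ca}+e_cF_{ab}+H_{abl}F_{lc}+H_{bcl}F_{la}+H_{cal}F_{lb}=0\,.
\end{equation}
Apply $e_a-\varphi_a$ to \eqref{eq:closed} and sum over $a$, recalling that $\varphi\lrcorner H=0$. The second term gives $[e_a,e_b]F_{ca}=-H_{abl}e_aF_{lc}$, which cancels the fourth. In the same way the third cancels the sixth, and the fifth vanishes. Thus $(\Delta-\nabla_\varphi)F_{bc}=0$. Since $|F|^2$ has an interior maximum, all the components of $F$ are constant.

Now \eqref{eq:closed} with $a=0$ shows that $e_0\lrcorner F=0$. By \eqref{eq:pair} and \eqref{eq:B}, the tensors $\widehat\mR_j/\rho_j$ converge uniformly to the transpose of $F$, which is therefore $\dd^{\nabla^+}$-closed. The same argument shows that $\alpha$ annihilates the second pair of indices of $F$ as well. We can thus write $F=\sum_{i=1}^3F^i\otimes(e_i'\lrcorner H)$, where the $F^i$ are constant skew $3\times3$ matrices in the frame $(e_1,e_2,e_3)$.

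\smallskip
\textbf{Step 3: $F$ vanishes.} The tensor $W_\infty=F\circ F=-\sum_i(F^i)^2$ is $\nabla^+$-parallel, and $\la F\wedge F\ra=0$. By \eqref{eq:Y}, the tensors $Y_j/(\kappa_j\rho_j^2)$ therefore converge weakly to $H_{bcl}(W_\infty)_{ld}$. Passing to the limit in \eqref{eq:RY} gives:
\[
\sum_{i,l}Q_{il}\,(F^iW_\infty)_{el}=0\quad(e=1,2,3)\,,\qquad\text{where }Q_{il}=\la e_i',e_l\ra\,.
\]
We have $X(Q_{il})=H(X,e'_i,e_l)$, so $Q$ takes all the values in an open subset of $\mathrm{O}(3)$. Such a subset spans the space of $3\times3$ matrices. Hence $F^iW_\infty=0$ for all $i$, so $W_\infty^2=0$ and $F=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Take $\varepsilon=\min(\varepsilon_0,\frac12\varepsilon_1,\varepsilon_2)$. If $\kappa\max|\alpha|^2\le\frac12\varepsilon_1$, apply Propositions \ref{prop:split} and \ref{prop:product}. Otherwise apply Proposition \ref{prop:large}.
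\end{proof}

\section{Heterotic solitons at the string scale}

\subsection{A universal curvature bound}

\begin{theorem}\label{thm:upper}
There is a constant $\Lambda$ such that every compact Heterotic soliton satisfies $\kappa|\mR|\le\Lambda$.
\end{theorem}

\begin{proof}
Rescale so that $\kappa=1$, and let $r=\max|\mR|=|\mR(x)|$. We may assume that $r$ exceeds any given universal constant. Put $w=|\alpha|^2-|\varphi|^2$ and $a=|\alpha(x)|$. By Lemma \ref{lem:pointwise} we have $w(x)\ge2r^2$, so $a\ge r$. On all of $M$:
\[
w\ge-C\,,\qquad|\nabla\alpha|\le Cr\,,\qquad|\nabla\varphi|\le Cr^2\,,\qquad\Ric^g\ge-Ca^2\,.
\]
Let $U$ be the ball of centre $x$ and radius $c/a$, where $c>0$ is a small universal constant. On $U$ we have $\frac12a\le|\alpha|\le\frac32a$ and $|\varphi|\le2a$. Hence $|\dd w|\le Car^2$ and $w\ge r^2$ there. By Lemma \ref{lem:pointwise} again, $|\mR|\ge\frac12r$ on $U$.

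On $U$ set $e=\alpha/|\alpha|$ and $Z=\varphi-\varphi(e)e$. Then $|\nabla e|\le Cr/a$, and \eqref{eq:M} gives $|Z|=|\dd\alpha|/|\alpha|\le Cr/a$. On the other hand:
\[
\dv Z=\dv\varphi-(\nabla\varphi)(e,e)+O(r)=-\tr W+W(e,e)+O(r)\le-|\mR|^2+Cr\le-\tfrac18r^2\,.
\]
Integrate against the Lipschitz function $\max(0,1-\frac ac\,d(x,\cdot))$. If $U'$ is the concentric ball of half the radius, we obtain:
\[
\tfrac1{16}\,r^2\vol(U')\le Cr\vol(U)\,.
\]
The Bishop--Gromov inequality gives $\vol(U)\le C\vol(U')$, and hence $r\le C$.
\end{proof}

\noindent
Theorem \ref{thm:main} follows from Lemma \ref{lem:flat} and Theorems \ref{thm:gap} and \ref{thm:upper}.

\begin{remark}
Conventions for the sign in the Bianchi identity \eqref{eq:B} vary in the literature. Reversing it changes one sign in each of \eqref{eq:Y} and \eqref{eq:divW}, and exchanges $\mR^+$ and $\mR^-$ in Proposition \ref{prop:b1}. None of our arguments is affected.
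\end{remark}

\subsection{Consequences}\label{sec:consequences}

The curvature $\mR$ depends continuously on $(g,\alpha)$ in the $C^2$ topology. Theorem \ref{thm:main} therefore has the following consequence.

\begin{corollary}\label{cor:moduli}
Fix $M$ and endow the space of triples $(g,\varphi,\alpha)$ with the $C^2$ topology.
\begin{enumerate}
\item For each $\kappa>0$, the solitons of NS-NS type form an open and closed subset of the space of all Heterotic solitons.
\item A limit of Heterotic solitons with positive parameters $\kappa_j\to0$ is of NS-NS type and has $\mR=0$.
\end{enumerate}
\end{corollary}

\noindent
By the first item, the moduli spaces of NS-NS pairs studied in \cite{MMS1} are unions of connected components of the moduli space of the full system.

\begin{remark}
Let $(\Sigma,g_\Sigma,H,f)$ be one of the compact three-dimensional steady solitons with non-constant $f$ constructed in \cite{Str}. The function $\Delta f-|\dd f|^2+|H|^2$ is a constant $\lambda$, which is positive, as one sees by integrating against $e^{-f}$. Thus $S^1\times\Sigma$, with $\varphi=\dd f+\sqrt\lambda\,\dd t$, solves \eqref{eq:E}--\eqref{eq:B} for $\kappa=0$. By the second item, it is not a limit of Heterotic solitons with $\kappa>0$.
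\end{remark}

\noindent
Next, we combine Theorem \ref{thm:upper} with Lemma \ref{lem:pointwise} and with Gromov's theorem \cite{Gro}. The latter bounds the total Betti number of a closed four-manifold with sectional curvature at least $-1$ and diameter $d$ by $C^{1+d}$.

\begin{corollary}
Every compact Heterotic soliton has sectional curvature at least $-C/\kappa$, and:
\[
\textstyle\sum_ib_i(M)\le C^{\,1+\operatorname{diam}(M,g)/\sqrt\kappa}\,.
\]
\end{corollary}

\noindent
Finally, the product of a three-dimensional Heterotic soliton in the sense of \cite{MMS2} with a circle is a four-dimensional one, in which $\alpha$ is orthogonal to $\varphi$. It is of NS-NS type only if $\alpha=\varphi=0$.

\begin{corollary}
A compact three-dimensional Heterotic soliton with $\kappa>0$ is either flat with $H=0$ and $\varphi=0$, or satisfies $\varepsilon\le\kappa\max|\mR|\le\Lambda$.
\end{corollary}

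\noindent
In particular, the solitons with non-constant dilaton asked for in \cite{MMS2} can occur only at the string scale.

\subsection{Solitons with non-parallel torsion}

\begin{theorem}\label{thm:examples}
Let $a_1,a_2,a_3$ be real numbers with $\sum a_i=0$ and $\kappa\sum a_i^2=1$. Then:
\[
g=\dd t^2+\sum_{i=1}^3e^{2a_it}\dd x_i^2\,,\qquad\varphi=0\,,\qquad\alpha=\sqrt{2/\kappa}\;\dd t\,,
\]
solves \eqref{eq:E}--\eqref{eq:B} on $\mathbb{R}\times\mathbb{R}^3$, with $\kappa|\mR|=\sqrt2$ and $\nabla\alpha\neq0$. If $\Psi\in\mathrm{SL}(3,\mathbb{Z})$ has an eigenvalue off the unit circle, one of these solutions descends to the mapping torus of $\Psi$. If $\Psi$ has no eigenvalue on the unit circle, its Riemannian holonomy is $\mathrm{SO}(4)$.
\end{theorem}

\begin{proof}
Put $e_0=\partial_t$, $e_i=e^{-a_it}\partial_{x_i}$ and $b=\frac12|\alpha|$, so that $b^2=\frac12\sum a_i^2=\frac1{2\kappa}$. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, let $K_i=e_0\wedge e_i$ and $J_i=e_j\wedge e_k$. As skew endomorphisms they satisfy:
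\[
[J_j,J_k]=[K_j,K_k]=J_i\,,\qquad[J_j,K_k]=[K_j,J_k]=K_i\,.
\]
The connection form of $\nabla^-$ is given by $\omega(e_0)=0$ and $\omega(e_i)=a_iK_i-bJ_i$, and the only non-zero brackets are $[e_0,e_i]=-a_ie_i$. Since $a_j+a_k=-a_i$ and $a_ja_k=a_i^2-b^2$, we find:
\[
\mR_{e_0,e_i}=a_i\,(a_iK_i-bJ_i)\,,\qquad\mR_{e_j,e_k}=a_i\,(a_iJ_i+bK_i)\,.
\]
These six 2-forms are mutually orthogonal, so $q=0$ and $W$ is diagonal. The two forms with index $i$ have squared norm $a_i^2(a_i^2+b^2)$, and $\sum a_i^4=2b^4$. Therefore:
\[
W=4b^4g=\kappa^{-2}g\,,\qquad|\mR|^2=2\kappa^{-2}\,.
\]
Moreover $\Ric^g=-\kappa^{-1}\dd t^2$, and $\alpha$ is closed and co-closed. Equations \eqref{eq:E}--\eqref{eq:B} follow by substitution. We have $\nabla_{e_i}\alpha=2ba_ie_i$, so $\alpha$ is not parallel.

Now let $\Psi$ have an eigenvalue off the unit circle. Its eigenvalues $\lambda_i$ are distinct, because a repeated root of its characteristic polynomial would be rational, and then all three roots would be $\pm1$. In suitable linear coordinates, $\Psi$ is thus the product of $\operatorname{diag}(|\lambda_i|)$ and an orthogonal matrix commuting with it. Let $\ell^2=\kappa\sum(\log|\lambda_i|)^2$ and $a_i=\ell^{-1}\log|\lambda_i|$. The corresponding solution is invariant under translations in $x$ and under $(t,x)\mapsto(t-\ell,\Psi x)$, so it descends to the mapping torus.

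Finally, the curvature operator of $g$ is diagonal in the basis $K_i,J_i$, with sectional curvatures $-a_i^2$ and $-a_ja_k$. If no $a_i$ vanishes, it is invertible, and the holonomy algebra is $\mathfrak{so}(4)$.
\end{proof}

\noindent
This proves Theorem \ref{thm:intro2}. When $\Psi$ has a real eigenvalue greater than one and two non-real eigenvalues, the mapping torus underlies an Inoue surface of type $S_M$ \cite{Ino}. These examples also show that the smallness assumption in Proposition \ref{prop:split} cannot be removed.

\begin{thebibliography}{99}

\bibitem{BR} E. Bergshoeff and M. de Roo, \emph{The quartic effective action of the heterotic string and supersymmetry}, Nucl. Phys. B \textbf{328} (1989), 439--468.

\bibitem{GFS} M. Garcia-Fernandez and J. Streets, \emph{Generalized Ricci Flow}, University Lecture Series \textbf{76}, Amer. Math. Soc., 2021.

\bibitem{Gau77} P. Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris \textbf{285} (1977), 387--390.

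\bibitem{Gau95} P. Gauduchon, \emph{Structures de Weyl-Einstein, espaces de twisteurs et vari\'et\'es de type $S^1\times S^3$}, J. reine angew. Math. \textbf{469} (1995), 1--50.

\bibitem{Gro} M. Gromov, \emph{Curvature, diameter and Betti numbers}, Comment. Math. Helv. \textbf{56} (1981), 179--195.

\bibitem{Ino} M. Inoue, \emph{On surfaces of class $\mathrm{VII}_0$}, Invent. Math. \textbf{24} (1974), 269--310.

\bibitem{JK} J. Jost and H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. \textbf{40} (1982), 27--77.

\bibitem{Lich} A. Lichnerowicz, \emph{Vari\'et\'es riemanniennes \`a tenseur C non n\'egatif}, C. R. Acad. Sci. Paris \textbf{271} (1970), 650--653.

\bibitem{MMS1} A. Moroianu, \'A. Murcia and C. S. Shahbazi, \emph{Heterotic solitons on four-manifolds}, New York J. Math. \textbf{28} (2022), 1463--1497; arXiv:2101.10309.

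\bibitem{MMS2} A. Moroianu, \'A. J. Murcia and C. S. Shahbazi, \emph{The Heterotic-Ricci flow and its three-dimensional solitons}, J. Geom. Anal. \textbf{34} (2024), 122; arXiv:2305.11069.

\bibitem{MPS1} A. Moroianu, M. Pino Carmona and C. S. Shahbazi, \emph{Three-dimensional compact Heterotic solitons with parallel torsion}, arXiv:2601.10270.

\bibitem{MPS2} A. Moroianu, M. Pino Carmona and C. S. Shahbazi, \emph{Torsionless three-dimensional Heterotic solitons with harmonic curvature are rigid}, arXiv:2603.03272.

\bibitem{Rob} D. C. Robinson, \emph{A simple proof of the generalization of Israel's theorem}, Gen. Relativity Gravitation \textbf{8} (1977), 695--698.

\bibitem{Str} J. Streets, \emph{Classification of solitons for pluriclosed flow on complex surfaces}, Math. Ann. \textbf{375} (2019), 1555--1595; arXiv:1802.00170.

\bibitem{WC} M. Womack and E. Cochran, \emph{Steady generalized Ricci solitons with $\mathrm{SO}(3)$ symmetries in dimension three}, arXiv:2611.26899.

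\end{thebibliography}

\end{document}
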